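\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\M}{\mathcal M}
\newcommand{\Poi}{\mathcal P}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\fout}{f_{\mathrm{out}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Bernstein inequality for rational dictionaries]{The sharp Bernstein
inequality for rational location-scale dictionaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of the Bernstein inequality for sums of $n$ translated
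and dilated copies of $(1+|x|^2)^{-N}$ on $\R^d$, $d\ge2$. The seminorm of such
a sum in the Besov space $B^s_\tau$, $1/\tau=s/d+1/p$, is at most $Cn^s$ times
its $L^p$ norm, and the order $n^s$ is attained. The upper bound holds for every
rational kernel with elliptic denominator and sufficient decay. It yields an
inverse theorem of $n$-term approximation with the best possible exponent.
\end{abstract}

\maketitle

\section{Introduction}

A basic scheme of nonlinear approximation represents a function on $\R^d$ by a
sum
\begin{equation}\label{eq:sum}
  f(x)=\sum_{j=1}^n c_j\,\Phi\Big(\frac{x-b_j}{a_j}\Big),
  \qquad a_j>0,\quad b_j\in\R^d,\quad c_j\in\C,
\end{equation}
where the kernel $\Phi$ is fixed and all the parameters are free. The standard
kernels are the Gaussian and $\Phi_N(x):=(1+|x|^2)^{-N}$. Direct estimates are
well understood. For suitable kernels, functions in the Besov space $B^s_\tau$,
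$1/\tau=s/d+1/p$, can be approximated in $L^p$ at the rate $n^{-s/d}$
\citep{P00,KP02,HR10}. Inverse estimates require a Bernstein inequality, which
bounds the $B^s_\tau$ seminorm of \eqref{eq:sum} by a power of $n$ times
$\|f\|_p$; see \citet{D98}.

On the line, the Bernstein inequality for rational functions is classical and
has order $n^s$ \citep{Pek84,PP87,Dy97}. \citet{P01} asked for the multivariate
inequality, where the order matching the direct estimates would be $n^{s/d}$.
A recent preprint \citep{F26} shows that this order fails for $d\ge2$:
translates of $\Phi_N$ already force the power $s(d+1)/(2d)$. Its
Problem~5.3.1(b) asks for the optimal power for the full dictionary, in which
dilations are allowed. We are not aware of an earlier upper bound for this
dictionary when $d\ge2$.

We prove that the optimal order is exactly $n^s$, with no logarithmic factor.
The lower bound comes from an explicit example, so the work is in the upper
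bound. The centers and widths in \eqref{eq:sum} can cluster at any number of
scales, and large coefficients can cancel, so the terms cannot be estimated one
at a time. The restriction of $f$ to a line is a rational function of degree
$O(n)$. The classical argument with Blaschke products, as in \citet{BE96}, then
bounds the local frequency of $f$ at $x$ by $\sum_j(a_j+|x-b_j|)^{-1}$. To
conclude we would need this function to be in $L^d$, which it never is.

The remedy is that a small cluster of terms acts at a distance only through its
first few moments. This is the principle of multipole expansions \citep{GR87},
which we need here in a form that does not involve the coefficients $c_j$. It
allows us to discount one cluster at each point $x$. The square of the remaining
frequency is bounded by a sum over pairs of terms, and each pair contributes a
bounded amount in $L^{d/2}$.

In the first part of the paper we describe the dictionaries and state the
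results, the upper bounds being consequences of one pointwise estimate. The
second part contains the proofs. They use only the maximal theorem and
elementary facts on subharmonic functions.

\section{Rational location-scale dictionaries}

\subsection{The kernels}

Throughout, $d\ge2$ and $\Phi=P/Q$, where $P$ and $Q$ are real polynomials on
$\R^d$. We assume that there are integers $q\ge\kappa\ge1$ and a constant $c>0$
such that
\begin{equation}\label{eq:ell}
  \deg Q=q,\qquad \deg P\le q-\kappa,\qquad
  |Q(x)|\ge c(1+|x|)^q\quad(x\in\R^d).
\end{equation}
The last condition says that $Q$ has no real zero and that its leading form
$Q_0$ has no real zero other than the origin. We have
$|\Phi(x)|\le C(1+|x|)^{-\kappa}$, so $\Phi\in L^p$ when $\kappa p>d$. The
kernel $\Phi_N$, for an integer $N\ge1$, satisfies \eqref{eq:ell} with
$q=\kappa=2N$. We write $\Sigma_n(\Phi)$ for the set of sums \eqref{eq:sum}.

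\subsection{Poles along lines}

Given a representation \eqref{eq:sum}, put
\[
  r_j(x):=a_j+|x-b_j|,\qquad Q_j(x):=a_j^q\,Q\Big(\frac{x-b_j}{a_j}\Big).
\]
Then $f=\sum_jP_j/Q_j$, where $\deg P_j\le q-\kappa$ and each $Q_j$ has leading
form $Q_0$.

\begin{proposition}\label{pro:zeros}
There is $C_1\ge1$, depending only on $Q$, such that for all $y\in\R^d$ and
$e\in\Sph$,
\[
  Q_j(y+\zeta e)=Q_0(e)\prod_{l=1}^q(\zeta-\zeta_{jl}),\qquad
  \zeta_{jl}\notin\R,\qquad r_j(y)/C_1\le|\zeta_{jl}|\le C_1r_j(y).
\]
\end{proposition}

\begin{proof}
The coefficient of $\zeta^{q-l}$ is $O(r_j(y)^l)$, and $|Q_0(e)|$ is bounded
above and below. This gives the upper bound on the zeros. By \eqref{eq:ell} no
zero is real, and the product of their moduli is at least a constant times
$r_j(y)^q$. The lower bound follows.
\end{proof}

\section{Bernstein inequalities}

\subsection{Notations}

\begin{itemize}
\item $B(x,t)$ is the real ball of center $x$ and radius $t$. Points of $\C^d$
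are denoted by $z$, with Euclidean norm $|z|$.

\item For an integer $k\ge1$, $\Delta_h^k$ is the $k$-th difference and
$\omega_k(f,t)_\tau:=\sup_{|h|\le t}\|\Delta_h^kf\|_\tau$. For $0<s<k$ and
$0<\tau<\infty$,
\[
  |f|_{B^s_\tau}:=\Big(\int_0^\infty\omega_k(f,t)_\tau^\tau\,
  \frac{dt}{t^{s\tau+1}}\Big)^{1/\tau}.
\]

\item The local error of polynomial approximation is
\[
  \osc(f;x,t):=\inf_{\deg\pi<k}
  \Big(t^{-d}\int_{B(x,t)}|f-\pi|^\tau\Big)^{1/\tau}.
\]

\item For $0<u<\infty$, $\M(x):=(M(|f|^u)(x))^{1/u}$, where $M$ is the
Hardy--Littlewood maximal operator.

\item $E_n(f)_p:=\inf\{\|f-g\|_p:g\in\Sigma_n(\Phi)\}$.

\item The constants $c,C$, and those implied by $\lesssim$ and $\gtrsim$, depend
only on $\Phi$, $d$ and the exponents involved. They never depend on $n$ or on
the parameters in \eqref{eq:sum}.
\end{itemize}

\subsection{A general result}

The next theorem bounds the local frequency of a sum \eqref{eq:sum}. It is an
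estimate for a maximal function of the kind studied by \citet{CS78} and
\citet{DS84}. Its proof is given in Section~\ref{sec:proof1}.

\begin{theorem}\label{thm:point}
Let $k\ge1$, $0<\tau<u<\infty$ and $\kappa u>d$. For every
$f\in\Sigma_n(\Phi)$ there is a measurable function $H:\R^d\to(0,\infty)$ with
$\|H\|_d\le Cn$ such that
\[
  \osc(f;x,t)\le C\,\M(x)\min\{1,tH(x)\}^k\qquad(x\in\R^d,\ t>0).
\]
\end{theorem}

\subsection{Results}

In the following statements $0<p\le\infty$ and $\kappa p>d$.

\begin{theorem}\label{thm:upper}
Let $0<s<k$, $1/\tau=s/d+1/p$ and $1/\sigma=k/d+1/p$. For every $n\ge1$ and
every $f\in\Sigma_n(\Phi)$,
\[
  |f|_{B^s_\tau}\le Cn^s\|f\|_p,\qquad\|\nabla^kf\|_\sigma\le Cn^k\|f\|_p.
\]
\end{theorem}

No separation of the centers and no bound on the widths or coefficients is
assumed. For the kernel $\Phi_N$ the first inequality has the right order, which
answers the question recalled in the introduction.

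\begin{theorem}\label{thm:sharp}
Let $2Np>d$, $0<s<k$ and $1/\tau=s/d+1/p$. For all $n\ge1$,
\[
  c\,n^s\le\sup_{0\ne f\in\Sigma_n(\Phi_N)}\frac{|f|_{B^s_\tau}}{\|f\|_p}
  \le C\,n^s .
\]
\end{theorem}

The examples behind the lower bound are radial and use dilations only. We do not
determine the order when only translations are allowed, which is the other
question in Problem~5.3.1(b) of \citet{F26}.

\begin{theorem}\label{thm:inverse}
Let $0<s<k$, $1/\tau=s/d+1/p$ and $\tau_*=\min\{\tau,1\}$. For every
$f\in L^p$,
\[
  |f|_{B^s_\tau}^{\tau_*}\lesssim\|f\|_p^{\tau_*}
  +\sum_{j\ge0}\big(2^{js}E_{2^j}(f)_p\big)^{\tau_*}.
\]
In particular, $|f|_{B^s_\tau}<\infty$ if $E_n(f)_p=O(n^{-\beta})$ for some
$\beta>s$. For $\Phi=\Phi_N$ there is $f\in L^p$ with $E_n(f)_p=O(n^{-s})$ and
$|f|_{B^s_\tau}=\infty$.
\end{theorem}

Thus the direct estimates turn smoothness $s$ into the rate $n^{-s/d}$, while
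any rate faster than $n^{-s}$ implies smoothness $s$. For $\Phi_N$, the factor
$d$ between the two exponents cannot be reduced by improving the inverse
theorem.

\section{Proof of Theorem~\ref{thm:point}}\label{sec:proof1}

Fix $f\ne0$ and a representation \eqref{eq:sum}. For $b\in\R^d$ and $R>0$
define
\begin{align*}
  A(b,R)&:=\Big(R^{-d}\int_{\R^d}|f(y)|^u
  \Big(1+\frac{|y-b|}R\Big)^{-d-1}dy\Big)^{1/u},\\
  W(b,R)&:=\sum_{j=1}^n\min\Big\{\frac{r_j(b)}R,\frac R{r_j(b)}\Big\}.
\end{align*}
The quantity $W(b,R)$ is a weighted count of the terms that live at scale $R$ as
seen from $b$. Integration against a radially decreasing kernel of bounded
integral is dominated by $M$ \citep[Chapter~III, Section~2]{S70}. Together with
the definition of $A$, this gives
\begin{equation}\label{eq:A}
  A(b,R)\lesssim\M(x)\quad(|x-b|\le R),\qquad
  A(b,R)\le(T/R)^{d/u}A(b,T)\quad(R\le T).
\end{equation}
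We write $\Poi_\zeta(t):=\pi^{-1}|\im\zeta|/|t-\zeta|^2$ for the Poisson kernel.
Constants in this section may depend on $u$.

\subsection{Separation of scales}

The first lemma controls $f$ at scale $R$ in terms of $W(b,R)$ rather than $n$.

\begin{lemma}\label{lem:scale}
There are constants $\Lambda\ge16$ and $\eta\in(0,1/2]$ with the following
property. Let $b\in\R^d$, $R>0$, $W=W(b,R)$ and $A=A(b,R)$. Put
\[
  J:=\{j:R/\Lambda\le r_j(b)\le\Lambda R\},\qquad D:=\prod_{j\in J}R^{-q}Q_j,
\]
so that $\#J\le\Lambda W$.
\begin{enumerate}
\item If $|x-b|=R$, then $Df$ extends holomorphically to $|z-x|<\eta R$, where
it is bounded by $Ce^{CW}A$.
\item Suppose that $W<1/\Lambda$. Let $\fin$ be the sum of the terms of
\eqref{eq:sum} with $r_j(b)<R$, and let $\fout:=f-\fin$. Then $\fout$ extends
holomorphically to $|z-b|<R$, where it is bounded by $CA$. For every real $y$
with $|y-b|\ge R$, $\fin$ extends holomorphically to $|z-y|<\eta|y-b|$, where it
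is bounded by $CA(R/|y-b|)^\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
By translation and dilation we may take $b=0$ and $R=1$. Write $r_j=r_j(0)$ and
$G=Df$. Let $K\ge4$ be a constant, to be fixed in Step~2, and let
$\Lambda:=4KC_1$. Call $j$ \emph{inner} if $r_j<1/\Lambda$ and \emph{outer} if
$r_j>\Lambda$.

\smallskip
\emph{Step 1: a bound on lines through the origin.}
Fix $e\in\Sph$, put $\varphi(\zeta):=f(\zeta e)$, and let $\zeta_{jl}$ be the
zeros given by Proposition~\ref{pro:zeros} with $y=0$. They satisfy
$|\zeta_{jl}|\le1/(4K)$ for inner $j$ and $|\zeta_{jl}|\ge4K$ for outer $j$.
Hence $G(\zeta e)$ is holomorphic on the annulus
$\mathcal A:=\{1/(2K)\le|\zeta|\le2K\}$.

Multiply $\varphi$ by the factors
$(\zeta-\zeta_{jl})/(\zeta-\overline{\zeta_{jl}})$ with $\im\zeta_{jl}>0$. The
product is bounded and holomorphic in the upper half-plane, and has modulus
$|\varphi|$ on $\R$. The logarithm of its modulus is at most the Poisson
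integral of $\log|\varphi|$. The lower half-plane is treated in the same way,
and so for non-real $\zeta$,
\[
  |\varphi(\zeta)|\le\exp\Big(\int_\R\Poi_\zeta\log|\varphi|\Big)
  \prod_{j,l}\frac{|\zeta|+|\zeta_{jl}|}{|\zeta-\zeta_{jl}|}.
\]
Let $\zeta\in\mathcal A$. The factors with index $j$ contribute at most $1+Cr_j$
if $j$ is inner, and at most $1+C/r_j$ if $j$ is outer. If $j\in J$, they
contribute at most $C$ after multiplication by $|Q_j(\zeta e)|$. Therefore
\begin{equation}\label{eq:G1}
  |G(\zeta e)|\le e^{CW}\exp\Big(\int_\R\Poi_\zeta\log|\varphi|\Big).
\end{equation}

Let $w(t):=(|t|/(1+|t|))^{d-1}$. The Poisson integral of $-\log w$ is bounded on
$\mathcal A$, since $1+|t|\le\sqrt2\,|t\pm i|$. Also
$\Poi_\zeta(t)\lesssim|\im\zeta|^{-1}(1+|t|)^{-2}$ on $\mathcal A$. Applying
Jensen's inequality to $|\varphi|^uw$ in \eqref{eq:G1} gives
\[
  |G(\zeta e)|^u\lesssim\frac{e^{CW}\alpha(e)^u}{|\im\zeta|},\qquad
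  \alpha(e)^u:=\int_\R|f(te)|^u\frac{|t|^{d-1}}{(1+|t|)^{d+1}}\,dt .
\]
In polar coordinates, $\int_{\Sph}\alpha^u=2A^u$. By
Proposition~\ref{pro:mean}, applied to discs of radius $1/(2K)$, we have
$|G(\zeta e)|\lesssim e^{CW}\alpha(e)$ on the two circles $|\zeta|=K^{\pm1}$.
The Laurent expansion $G(\zeta e)=\sum_{m\in\mathbb Z}Y_m(e)\zeta^m$ on
$\mathcal A$ thus satisfies
\begin{equation}\label{eq:Ym}
  \|Y_m\|_{L^u(\Sph)}\lesssim e^{CW}A\,K^{-|m|}.
\end{equation}

\smallskip
\emph{Step 2: the form of the coefficients.}
Extend $Y_m$ to $\R^d\setminus\{0\}$ as a homogeneous function of degree $m$,
and let $g:=\deg D\le q\Lambda W$. If $j$ is not inner, $DP_j/Q_j$ has no pole
on the disc $\{\zeta e:|\zeta|\le2K\}$. Its contribution to $Y_m$ is its
homogeneous Taylor polynomial of degree $m$, and is zero for $m<0$. If $j$ is
inner, its contribution is read from the expansion at infinity
\[
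  \frac{DP_j}{Q_j}=\sum_{l\ge0}\frac{DP_j\,(Q_0-Q_j)^l}{Q_0^{\,l+1}}.
\]
The $l$-th term has homogeneous components of degree at most $g-\kappa-l$. It
therefore contributes to $Y_m$ only if $l+1\le g+|m|$. It follows that
$Q_0^{\,g+|m|}Y_m$ is a homogeneous polynomial, of degree $m+q(g+|m|)$.

Choose $\eta\le1/2$ so that $|Q_0(z)|\gtrsim|y|^q$ whenever $y$ is real and
$|z-y|\le\eta|y|$. For such $z$ and $y\ne0$, Proposition~\ref{pro:poly} gives
\begin{equation}\label{eq:Yz}
  |Y_m(z)|\le C_0^{\,g+|m|+1}\,|y|^m\,\|Y_m\|_{L^u(\Sph)},
\end{equation}
where $C_0\ge2$ depends only on $Q$, $d$ and $u$. We take $C_0$ at least as
large as the constant of Proposition~\ref{pro:poly}, and fix $K:=2C_0$.

\smallskip
\emph{Step 3: summation.}
Let $|x|=1$. By \eqref{eq:Ym} and \eqref{eq:Yz},
$|Y_m(z)|\lesssim e^{CW}A\,2^{-|m|}$ for $|z-x|<\eta$. The series $\sum_mY_m$
converges uniformly on this ball and equals $G$ at its real points. This
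proves~(1).

If $W<1/\Lambda$, then $J$ is empty and $D=1$. The inner terms contribute only
to the indices $m\le-\kappa$, and the outer terms only to the indices $m\ge0$.
Thus $\fin=\sum_{m\le-\kappa}Y_m$ on $|y|\ge1/2$, and $\fout=\sum_{m\ge0}Y_m$
on $|y|\le1$. The bound on $\fin$ follows from \eqref{eq:Ym} and \eqref{eq:Yz}.
For $m\ge0$ the function $Y_m$ is a polynomial, and the bound on $\fout$ follows
from \eqref{eq:Ym} and Proposition~\ref{pro:poly}.
\end{proof}

\subsection{Discounting one cluster}

For $1\le i,j\le n$ define
\[
  r_{ij}:=a_i+a_j+|b_i-b_j|,\qquad
  V_{ij}(x):=\frac1{r_j(x)}\min\Big\{1,\frac{r_{ij}}{r_i(x)}\Big\},\qquad
  V_i:=\sum_{j=1}^nV_{ij}.
\]
The function $V_i(x)$ is the sum $\sum_j1/r_j(x)$, with the terms that cluster
around the $i$-th one discounted. The triangle inequality gives
\begin{equation}\label{eq:tri}
  r_j(x)\le r_i(x)+r_{ij},\qquad r_{ij}\le r_i(x)+r_j(x).
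\end{equation}

\begin{lemma}\label{lem:local}
Let $x\in\R^d$, $1\le i\le n$ and $F:=1/r_i(x)+V_i(x)$. Then $f$ extends
holomorphically to $|z-x|<c/F$, where it is bounded by $C\M(x)$.
\end{lemma}

\begin{proof}
By dilation we may assume that $r_i(x)=1$, so that $F=1+V_i(x)$. Choose $b$ with
$|b-b_i|=a_i$ and $|x-b|=1$. We apply Lemma~\ref{lem:scale} with this $b$ and
$R=1$, and keep its notation.

We have $r_j(b)\le r_{ij}$ and $r_j(x)\le1+r_j(b)$. Hence the $j$-th term of $W$
is at most $\min\{r_{ij},2/r_j(x)\}$. This is at most $2V_{ij}(x)$, because
$r_j(x)\le2$ when $r_{ij}<1$. Moreover $r_{ij}\ge1/\Lambda$ for $j\in J$.
Consequently
\begin{equation}\label{eq:WF}
  1+W+\sum_{j\in J}\frac1{r_j(x)}\lesssim F .
\end{equation}

Fix $e\in\Sph$ and put $\varphi(\zeta):=f(x+\zeta e)$. Let $\zeta_{jl}$,
$j\in J$, be the zeros of $D(x+\zeta e)$, and let $\widetilde D(\zeta)$ be the
polynomial obtained by reflecting those in the upper half-plane across $\R$. The
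function $\psi(\zeta):=(Df)(x+\zeta e)/\widetilde D(\zeta)$ is holomorphic near
the closed upper half-disc $U$ of radius $\eta/2$. On the diameter of $U$ we
have $|\psi|=|\varphi|$. For $\im\xi>0$ we have
$|\widetilde D(\xi)|\ge(c(\im\xi)^q)^{\#J}$. By Lemma~\ref{lem:scale}(1), on the
arc of $U$,
\[
  \log|\psi(\xi)|\le\log A+C(1+W)\Big(1+\log\frac1{\im\xi}\Big).
\]

Let $\im\zeta>0$ and $|\zeta|\le c/F$, with $c$ small, and let $\mu_\zeta$ be
the harmonic measure of $U$ at $\zeta$. On the diameter its density is at most
$\Poi_\zeta$. On the arc its density is the difference of the Poisson kernels of
the disc at $\zeta$ and $\overline\zeta$, so it is at most $C\im\zeta$. Let $h$
equal $|\varphi|$ on the diameter and $A$ on the arc. Since $\log(1/\im\xi)$ is
integrable on the arc,
\[
  \log|\psi(\zeta)|\le\int\log h\,d\mu_\zeta+C(1+W)\im\zeta .
\]
The last term is bounded, by \eqref{eq:WF}. Proposition~\ref{pro:zeros} and
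\eqref{eq:WF} also show that $\varphi$ is holomorphic for $|\zeta|\le c/F$, and
that
\[
  |\varphi(\zeta)|\le|\psi(\zeta)|\prod_{j\in J}\prod_{l=1}^q
  \frac{|\zeta_{jl}|+|\zeta|}{|\zeta_{jl}|-|\zeta|}\lesssim|\psi(\zeta)|.
\]
We now use Jensen's inequality and the bound
$\Poi_\zeta(t)\lesssim|\im\zeta|^{-1}(1+F|t|)^{-2}$ to get
\[
  |\varphi(\zeta)|^u\lesssim\frac{\alpha(e)^u}{F|\im\zeta|},\qquad
  \alpha(e)^u:=A^u+\int_\R|f(x+te)|^u\frac{F\,dt}{(1+F|t|)^2}.
\]
The same estimate holds for $\im\zeta<0$. By Proposition~\ref{pro:mean},
$|\varphi(\zeta)|\lesssim\alpha(e)$ for $|\zeta|\le c/(2F)$.

The kernel $F(1+F|y|)^{-2}|y|^{1-d}$ is radially decreasing, and its integral
over $\R^d$ does not depend on $F$. With \eqref{eq:A}, this gives
$\|\alpha\|_{L^u(\Sph)}\lesssim\M(x)$. Let $T_m$ be the homogeneous Taylor
polynomial of degree $m$ of $f$ at $x$. Cauchy's estimates give
$|T_m(e)|\lesssim\alpha(e)(CF)^m$. By Proposition~\ref{pro:poly},
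$|T_m(z)|\lesssim\M(x)(CF|z|)^m$ for all $z\in\C^d$. Summing over $m$ proves the
lemma.
\end{proof}

\subsection{The frequency function}

For $x\in\R^d$, let $i(x)$ be the first index that minimizes $r_i(x)$. Put
\[
  \rho(x):=r_{i(x)}(x),\qquad\gamma(x):=\rho(x)V_{i(x)}(x),\qquad
  V(x):=\min_iV_i(x).
\]
Given $0<\varepsilon\le1/2$, define
\[
  H:=V+\gamma^\varepsilon/\rho .
\]

\begin{lemma}\label{lem:H}
We have $\|H\|_d\le C_\varepsilon n$.
\end{lemma}

\begin{proof}
Since $V\le\sum_i1/r_i$ and $V\le V_i$ for every $i$,
\[
  V^2\le\sum_i\frac{V_i}{r_i}=\sum_{i,j}r_i^{-1}V_{ij}.
\]
Since $2\varepsilon\le1$, we also have
\[
  (\gamma^\varepsilon/\rho)^2=\rho^{-(2-2\varepsilon)}V_{i(x)}^{2\varepsilon}
  \le\sum_{i,j}r_i^{-(2-2\varepsilon)}V_{ij}^{2\varepsilon}.
\]
Each of these sums has $n^2$ terms, and $L^{d/2}$ is a normed space because
$d\ge2$. It therefore suffices to show that, for $0<\theta\le1$,
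\[
  \big\|r_i^{-(2-\theta)}V_{ij}^\theta\big\|_{d/2}\le C_\theta .
\]
This norm is invariant under translations and dilations of the configuration, so
we take $b_i=0$ and $r_{ij}=1$. By \eqref{eq:tri}, one of $r_i(x)$, $r_j(x)$ is
at least $1/2$. The function is thus at most
$C(|x|^{-(2-\theta)}+|x-b_j|^{-\theta})$, which is bounded in
$L^{d/2}(B(0,2))$. For $|x|\ge2$ we have $r_j(x)\ge|x|/2$, so the function is at
most $C|x|^{-2-\theta}$. This bound belongs to $L^{d/2}$ outside $B(0,2)$.
\end{proof}

\subsection{End of the proof}

Choose $\lambda$ with $d/u<\lambda<\min\{\kappa,d/\tau\}$, and set
\[
  \delta:=\tfrac12(\lambda-d/u),\qquad
  \varepsilon:=\min\{1/2,\delta/k\},\qquad\gamma_0:=(7\Lambda)^{-2}.
\]
Define $H$ with this value of $\varepsilon$. Fix $x$, and drop it from the
notation $\rho,\gamma,V,H,\M$. Taking $\pi=0$ and using H\"older's inequality,
we have $\osc(f;x,t)\lesssim\M$ for all $t$. In view of Lemma~\ref{lem:H}, it
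remains to prove that
\begin{equation}\label{eq:goal}
  \osc(f;x,t)\lesssim\M\,(tH)^k .
\end{equation}

\smallskip
\emph{Case 1: $\gamma\ge\gamma_0$.}
Choose $i$ with $V_i(x)=V$. Then $1/r_i(x)+V_i(x)\le1/\rho+V\lesssim H$.
Lemma~\ref{lem:local}, Cauchy's estimates and Taylor's formula give
\eqref{eq:goal} for $t\le c/H$. For larger $t$ it follows from the bound
$\osc(f;x,t)\lesssim\M$.

\smallskip
\emph{Case 2: $\gamma<\gamma_0$.}
In this case $x$ lies in a wide gap between two groups of terms. Put $i=i(x)$,
$b=b_i$ and $I:=\{j:r_{ij}<\rho\}$. By \eqref{eq:tri}, $r_j(x)\le2\rho$ for
$j\in I$, and $r_j(x)\le2r_{ij}$ for $j\notin I$. The definition of $\gamma$
then gives
\[
  \sum_{j\in I}r_{ij}\le2\gamma\rho,\qquad
  \sum_{j\notin I}\frac1{r_{ij}}\le\frac{2\gamma}\rho .
\]
We have $i\in I$, since otherwise $\gamma\ge\rho V_{ii}(x)=1$. Hence
$a_i=r_{ii}/2\le\gamma\rho$, and so $\rho/2\le|x-b|\le\rho$. As
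$r_j(b)=r_{ij}-a_i$, we obtain
\[
  \sum_{j\in I}r_j(b)\le2\gamma\rho,\qquad
  \sum_{j\notin I}\frac1{r_j(b)}\le\frac{4\gamma}\rho .
\]

Let $R_-:=\gamma^{1/2}\rho$ and $R_+:=\gamma^{-1/2}\rho$. Then
$W(b,R_\pm)\le6\gamma^{1/2}<1/\Lambda$. Lemma~\ref{lem:scale}(2) applies at both
radii, and in both cases $\fin$ is the sum of the terms indexed by $I$. We use
the radius $R_+$ for $\fout$ and the radius $R_-$ for $\fin$.

By \eqref{eq:A}, $|\fout(z)|\lesssim\M$ for $|z-b|<R_+$. Therefore
\begin{equation}\label{eq:out}
  \osc(\fout;x,t)\lesssim\M\,(t/R_+)^k\qquad(t\le R_+/4).
\end{equation}
Again by \eqref{eq:A},
\begin{equation}\label{eq:Aminus}
  A(b,R_-)\lesssim(T/R_-)^{d/u}\M\qquad(T\ge\rho).
\end{equation}
Taking $T=\rho$, we see that $\fin$ is bounded on $|z-x|<\eta\rho/2$ by
$C(R_-/\rho)^{\kappa-d/u}\M\le C\gamma^\delta\M$. Hence, for $t\le\eta\rho/4$,
\begin{equation}\label{eq:in}
  \osc(\fin;x,t)\lesssim\gamma^\delta\M\,(t/\rho)^k .
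\end{equation}

We claim that \eqref{eq:in} also holds for $t>\eta\rho/4$. Put $T:=t+\rho$, so
that $T\lesssim t$ and $B(x,t)\subset B(b,T)$. On $B(b,R_-)$ we write
$\fin=f-\fout$ and use H\"older's inequality. This gives
\[
  \int_{B(b,R_-)}|\fin|^\tau\lesssim R_-^d\,\big(A(b,R_-)+\M\big)^\tau .
\]
Outside $B(b,R_-)$ we have
$|\fin(y)|\lesssim A(b,R_-)(R_-/|y-b|)^\lambda$, because $\lambda<\kappa$. Since
$\lambda\tau<d$, these two bounds and \eqref{eq:Aminus} yield
\[
  T^{-d}\int_{B(b,T)}|\fin|^\tau\lesssim
  \M^\tau\Big(\frac T{R_-}\Big)^{d\tau/u}\Big(\frac{R_-}T\Big)^{\lambda\tau}
  \le(\gamma^\delta\M)^\tau .
\]
As $t/\rho\gtrsim1$, the claim follows.

Combining \eqref{eq:out} and \eqref{eq:in}, we get for $t\le R_+/4$
\[
  \osc(f;x,t)\lesssim\M\,(\gamma^{k/2}+\gamma^\delta)(t/\rho)^k
  \lesssim\M\,(t\gamma^\varepsilon/\rho)^k\le\M\,(tH)^k .
\]
For $t>R_+/4$ we have $tH\ge t/R_+\gtrsim1$, so \eqref{eq:goal} follows from
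$\osc(f;x,t)\lesssim\M$. This proves Theorem~\ref{thm:point}.\qed

\section{Proof of Theorem~\ref{thm:upper}}

Since $\tau<p$ and $d/\kappa<p$, we can choose $u$ with
$\max\{\tau,d/\kappa\}<u<p$. The maximal theorem gives
$\|\M\|_p\lesssim\|f\|_p$. Let $H$ be the function of Theorem~\ref{thm:point}.

The operator $\Delta_h^k$ annihilates polynomials of degree less than $k$. For
$|h|\le t$, Fubini's theorem therefore gives
\[
  \|\Delta_h^kf\|_\tau^\tau
  =\frac1{|B(0,t)|}\int_{\R^d}\int_{B(x,t)}|\Delta_h^kf(y)|^\tau\,dy\,dx
  \lesssim\int_{\R^d}\osc(f;x,(k+1)t)^\tau\,dx .
\]
By Theorem~\ref{thm:point}, and because $0<s<k$,
\[
  |f|_{B^s_\tau}^\tau\lesssim\int_{\R^d}\M(x)^\tau
  \int_0^\infty\min\{1,tH(x)\}^{k\tau}\frac{dt}{t^{s\tau+1}}\,dx
  =C\int_{\R^d}\M^\tau H^{s\tau}.
\]
Since $\tau/p+s\tau/d=1$, H\"older's inequality bounds the last integral by
\[
  \|\M\|_p^\tau\|H\|_d^{s\tau}\lesssim\|f\|_p^\tau\,n^{s\tau}.
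\]

For the second inequality, let $t\to0$ in Theorem~\ref{thm:point}. The quotient
$t^{-k}\osc(f;x,t)$ tends to the distance in $L^\tau(B(0,1))$ from the
homogeneous Taylor polynomial of degree $k$ of $f$ at $x$ to the polynomials of
lower degree. By equivalence of quasi-norms in finite dimension, this distance
is at least $c|\nabla^kf(x)|$. Hence $|\nabla^kf|\lesssim\M H^k$, and H\"older's
inequality concludes the proof.\qed

\section{Proofs of Theorems~\ref{thm:sharp} and~\ref{thm:inverse}}

\subsection{Oscillating sums}

For integers $m\ge1$ define
\[
  g_m(x):=\Phi_N(x)\cos(2m\arctan|x|).
\]

\begin{proposition}\label{pro:approx}
There is $f_m\in\Sigma_{m+1}(\Phi_N)$ such that $|f_m-g_m|\le\Phi_N/m$ on
$\R^d$.
\end{proposition}

\begin{proof}
We have $\cos(2\arctan|x|)=2(1+|x|^2)^{-1}-1$. Using the Chebyshev polynomial of
degree $m$, we can therefore write $g_m$ as a linear combination of the
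functions $(1+|x|^2)^{-N-l}$, $0\le l\le m$. Each of these is a constant
multiple of the $l$-th derivative at $v=1$ of
\[
  v\mapsto(v+|x|^2)^{-N}=v^{-N}\Phi_N(x/\sqrt v).
\]
Replace the derivatives by forward difference quotients with step $h>0$. Only
the $m+1$ values $v=1,1+h,\dots,1+mh$ occur, and the total error is at most
$C_mh\,\Phi_N(x)$. It remains to take $h$ small.
\end{proof}

\begin{proposition}\label{pro:osc}
There are $m_0$ and $c>0$ with the following property. If $m\ge m_0$ and
$|F-g_m|\le2/m$ on $B(0,2)$, then $\omega_k(F,1/m)_\tau\ge c$.
\end{proposition}

\begin{proof}
Let $e_1$ be the first coordinate vector, $U:=B(e_1,1/10)$,
$\chi(x):=2\arctan|x|$ and $h:=e_1/m$. Uniformly for $x\in U$,
\[
  \Delta_h^kF(x)=\re\big(e^{im\chi(x)}w(x)\big)+O(1/m),\qquad
  w:=\Phi_N\,(e^{i\partial_1\chi}-1)^k .
\]
On $U$ we have $1/2\le\partial_1\chi\le3/2$, so $w$ does not vanish. By the
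Riemann--Lebesgue lemma in the variable $\chi$,
\[
  \int_U\big|\re(e^{im\chi}w)\big|^2\longrightarrow\frac12\int_U|w|^2>0 .
\]
The functions $\Delta_h^kF$ are uniformly bounded on $U$, and their $L^2(U)$
norms are bounded below for large $m$. Hence so are their $L^\tau(U)$
quasi-norms.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bound is Theorem~\ref{thm:upper}. If $n>m_0$, take $m=n-1$ and the
function $f_m$ of Proposition~\ref{pro:approx}. Then
$\|f_m\|_p\le2\|\Phi_N\|_p$. By Proposition~\ref{pro:osc} and the monotonicity
of $\omega_k$,
\[
  |f_m|_{B^s_\tau}^\tau\ge\int_{1/m}^{2/m}\omega_k(f_m,t)_\tau^\tau\,
  \frac{dt}{t^{s\tau+1}}\gtrsim m^{s\tau}.
\]
For $n\le m_0$ it suffices to take $f=\Phi_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
The first assertion follows by the usual telescoping argument. Assume that the
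series converges, and choose $h_j\in\Sigma_{2^j}(\Phi)$ with
$\|f-h_j\|_p\le2E_{2^j}(f)_p+2^{-j(s+1)}\|f\|_p$. Put $h_{-1}:=0$. Then
$h_j-h_{j-1}\in\Sigma_{2^{j+1}}(\Phi)$, and Theorem~\ref{thm:upper} gives
\[
  |h_j-h_{j-1}|_{B^s_\tau}\lesssim
  2^{js}\big(\|f-h_j\|_p+\|f-h_{j-1}\|_p\big).
\]
The functional $|\cdot|_{B^s_\tau}^{\tau_*}$ is subadditive. By Fatou's lemma it
is also lower semicontinuous under almost everywhere convergence, and a
subsequence of $(h_j)$ converges to $f$ almost everywhere. Summing over $j$
proves the inequality.

For the last assertion, let $f_m$ be as in Proposition~\ref{pro:approx} and put
\[
  f(x):=\sum_{j\ge1}2^{-js}f_{2^j}(x-L^je_1).
\]
The first $j$ summands form an element of $\Sigma_{2^{j+2}}(\Phi_N)$, and the
others have a sum of $L^p$ quasi-norm $O(2^{-js})$. Hence
$E_n(f)_p=O(n^{-s})$. Since $|f_m|\le2\Phi_N$, we can choose $L$ so large that,
for every $j$, the summands other than the $j$-th contribute at most
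$2^{-j(s+1)}$ on $B(L^je_1,2)$. Proposition~\ref{pro:osc}, applied to
$2^{js}f(\cdot+L^je_1)$ with $m=2^j$, gives
$\omega_k(f,2^{-j})_\tau\ge c2^{-js}$ for all large $j$. The integral defining
$|f|_{B^s_\tau}$ therefore diverges.
\end{proof}

\appendix

\section{Auxiliary results}

The two facts below are standard. We include the proofs for completeness.

\begin{proposition}\label{pro:poly}
Let $0<u<\infty$. There is $C=C(d,u)$ such that every homogeneous polynomial $T$
of degree $m$ satisfies
\[
  |T(z)|\le C^{m+1}|z|^m\|T\|_{L^u(\Sph)}\qquad(z\in\C^d).
\]
\end{proposition}

\begin{proof}
Let $S:=\max_{\Sph}|T|$. Bernstein's inequality on great circles shows that
$|T|\ge S/2$ on a cap of radius $1/(2m+2)$. Hence
$S\lesssim(m+1)^{(d-1)/u}\|T\|_{L^u(\Sph)}$. Write $z=x+iy$ with $x,y$ real. The
trigonometric polynomial $t\mapsto T(x\cos t+y\sin t)$ is bounded by $S|z|^m$,
and its coefficient of $e^{-imt}$ is $2^{-m}T(z)$. Thus
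$|T(z)|\le2^mS|z|^m$.
\end{proof}

\begin{proposition}\label{pro:mean}
Let $\varphi$ be holomorphic on the disc $|\zeta-\zeta_0|<h$, and suppose that
$|\varphi(\zeta)|^u\le Lh/|\im\zeta|$ at the non-real points of this disc. Then
$|\varphi(\zeta_0)|^u\le CL$, with an absolute constant $C$.
\end{proposition}

\begin{proof}
By subharmonicity, $u\log|\varphi(\zeta_0)|$ is at most the mean of
$u\log|\varphi|$ over the disc. The mean of $\log(h/|\im\zeta|)$ over any disc
of radius $h$ is bounded above by an absolute constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem[arXiv:2612.06542(2026)]{F26}
\emph{Failure of isotropic Bernstein inequalities for Gaussian and rational
kernels}. Preprint, arXiv:2612.06542, 2026.

\bibitem[Borwein and Erd\'elyi(1996)]{BE96}
P.~Borwein and T.~Erd\'elyi. Sharp extensions of Bernstein's inequality to
rational spaces. \emph{Mathematika}, 43:413--423, 1996.

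\bibitem[Calder\'on and Scott(1978)]{CS78}
A.~P. Calder\'on and R.~Scott. Sobolev type inequalities for $p>0$.
\emph{Studia Math.}, 62:75--92, 1978.

\bibitem[DeVore(1998)]{D98}
R.~A. DeVore. Nonlinear approximation. \emph{Acta Numer.}, 7:51--150, 1998.

\bibitem[DeVore and Sharpley(1984)]{DS84}
R.~A. DeVore and R.~C. Sharpley. Maximal functions measuring smoothness.
\emph{Mem. Amer. Math. Soc.}, 47(293), 1984.

\bibitem[Dyn'kin(1997)]{Dy97}
E.~Dyn'kin. Inequalities for rational functions. \emph{J. Approx. Theory},
91:349--367, 1997.

\bibitem[Greengard and Rokhlin(1987)]{GR87}
L.~Greengard and V.~Rokhlin. A fast algorithm for particle simulations.
\emph{J. Comput. Phys.}, 73:325--348, 1987.

\bibitem[Hangelbroek and Ron(2010)]{HR10}
T.~Hangelbroek and A.~Ron. Nonlinear approximation using Gaussian kernels.
\emph{J. Funct. Anal.}, 259:203--219, 2010.

\bibitem[Kyriazis and Petrushev(2002)]{KP02}
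G.~Kyriazis and P.~Petrushev. New bases for Triebel--Lizorkin and Besov spaces.
\emph{Trans. Amer. Math. Soc.}, 354:749--776, 2002.

\bibitem[Pekarskii(1984)]{Pek84}
A.~A. Pekarskii. Inequalities of Bernstein type for derivatives of rational
functions, and inverse theorems of rational approximation. \emph{Mat. Sb.},
124(166):571--588, 1984.

\bibitem[Petrushev(2000)]{P00}
P.~Petrushev. Bases consisting of rational functions of uniformly bounded
degrees or more general functions. \emph{J. Funct. Anal.}, 174:18--75, 2000.

\bibitem[Petrushev(2001)]{P01}
P.~Petrushev. Nonlinear approximation from dictionaries: some open problems.
Research Problems 2001-1. \emph{Constr. Approx.}, 17:153--155, 2001.

\bibitem[Petrushev and Popov(1987)]{PP87}
P.~P. Petrushev and V.~A. Popov. \emph{Rational Approximation of Real
Functions}. Cambridge University Press, 1987.

\bibitem[Stein(1970)]{S70}
E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of
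Functions}. Princeton University Press, 1970.

\end{thebibliography}

\end{document}
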